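# The p-vanishing classes of the symmetric groups: a proof of Morotti's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Navarro asked on which permutations all irreducible characters of $S_n$ of degree divisible by a prime $p$ vanish. Morotti answered this for $p=2,3$ and conjectured that for $p\ge5$ they are exactly the permutations of $p$-adic type. We prove the conjecture. It follows from a stronger theorem that determines the common zeros of the characters whose $t$-core has size at least $t$.

## 1. Introduction

Write $\chi^\lambda(\alpha)$ for the value of the irreducible character $\chi^\lambda$ of $S_n$ on the class of cycle type $\alpha$. For a prime $p$, call $\alpha\vdash n$ *$p$-vanishing* if $\chi^\lambda(\alpha)=0$ whenever $p$ divides the degree of $\chi^\lambda$. In 2010 Navarro asked for a description of these classes (see [M2]).

Let $n=\sum n_ip^i$ with $0\le n_i<p$. A partition of $n$ is of *$p$-adic type* if, for every $i$, its parts of $p$-adic valuation $i$ have sum $n_ip^i$. Equivalently, for every $i\ge1$, its parts not divisible by $p^i$ have sum less than $p^i$.

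### Previous results

Malle, Navarro and Olsson [MNO] showed that the partition with $n_i$ parts equal to $p^i$ is $p$-vanishing. Morotti [M2] extended this to all partitions of $p$-adic type. In [M3] she classified the $2$-vanishing and $3$-vanishing partitions, some of which are not of $p$-adic type. She conjectured that there are no such exceptions for $p\ge5$ [M3, Conjecture 1.7].

For $p\ge5$ she proved that the parts $\ge p^i$ of a $p$-vanishing partition have sum at most $p^i\lfloor n/p^i\rfloor$, and that they are multiples of $p^i$ when equality holds. She also reduced the conjecture to the assertion that the parts smaller than $n_0$ have sum at most $n_0$. The conjecture is recorded as open in [KR], and I know of no earlier proof for any prime $p\ge5$.

### New results

**Theorem A.** *Let $p\ge5$ be a prime. A partition is $p$-vanishing if and only if it is of $p$-adic type.*

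Together with [M3], this answers Navarro's question for every prime. We deduce it from a theorem that needs fewer characters and does not involve primality.

**Theorem B.** *Let $t\ge5$, let $\alpha\vdash n$, and let $r\in\{0,\dots,t-1\}$ be the residue of $n$ modulo $t$. Assume $(t,r)\ne(9,8)$. The following are equivalent.*

1. *$\chi^\lambda(\alpha)=0$ for every $\lambda\vdash n$ whose $t$-core has size at least $t$.*
2. *The parts of $\alpha$ not divisible by $t$ have sum $r$.*

For a prime $t=p\ge5$ this says that all irreducible characters in $p$-blocks of non-maximal defect vanish at $g$ exactly when the $p$-part of $g$ has fewer than $p$ fixed points.

The theorem fails for $t=2,3,4$, as shown by $\alpha=(1,1)$, $(2,1)$, $(2,1,1)$ respectively. I do not decide the pair $(t,r)=(9,8)$, which plays no role in Theorem A.

**Corollary C.** *Let $p\ge5$ be a prime and $g\in A_n$. All irreducible characters of $A_n$ of degree divisible by $p$ vanish at $g$ if and only if the cycle type of $g$ is of $p$-adic type.*

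### Method

We start from the key device in Morotti's classification of sign classes [M1]. If $\lambda$ has a long first row, every cycle longer than the hook length $h^\lambda_{2,1}$ must be removed from that row. Choosing $h^\lambda_{2,1}=k$ therefore isolates the cycles of length at most $k$. In Section 2 this device reduces Theorem B to a statement about the cycles of length at most $r$.

The new step is to single out a second row as well. The vanishing conditions then say that one linear functional on $\mathbb Q(u)$ kills certain explicit products (Section 3). These conditions force it to kill all polynomials of degree less than $r$ (Section 4). This gives a symmetry among the subset sums of $\alpha$, from which the statement follows (Section 5). The residues $r\le6$ are treated in Section 6. No computer calculation is used.

## 2. Reduction to the short cycles

We use standard facts about cores [JK] and symmetric functions [Mac, Chapter I]. Power sums are written $P_k$. The multiplicity of $k$ in $\alpha$ is $m_k$.

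Put $\beta(\nu)=\{\nu_i-i:i\ge1\}$. Removing a rim hook of length $k$ from $\nu$ replaces some $b\in\beta(\nu)$ by $b-k\notin\beta(\nu)$. So $\gamma$ is a $t$-core exactly when $\beta(\gamma)$ is closed under subtracting $t$.

For $x\in\mathbb Z$, let $s_{(x,\nu)}$ be the Jacobi–Trudi determinant of the sequence $(x,\nu_1,\nu_2,\dots)$. It is zero if $x\in\beta(\nu)$. Otherwise
$$s_{(x,\nu)}=\pm s_\lambda,\qquad \beta(\lambda)+1=\beta(\nu)\cup\{x\},\qquad|\lambda|=|\nu|+x.\tag{1}$$

Expansion along the first row gives Bernstein's formula $s_{(x,\nu)}=\sum_i(-1)^ih_{x+i}\,s_{\nu/(1^i)}$. Put
$$E(w)=\sum_i(-w)^ie_i=\exp\Big(-\sum_kP_kw^k/k\Big).$$
The adjoint of multiplication by $\sum h_iw^i$ is the substitution $P_k\mapsto P_k+w^k$. Hence
$$\sum_xw^x\langle s_{(x,\nu)},f\rangle=\big\langle s_\nu,\;E(1/w)\cdot f|_{P_k\mapsto P_k+w^k}\big\rangle.\tag{2}$$
This also holds, degree by degree, when $f$ is a formal series.

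Define
$$X_\nu(\alpha)=\langle s_{(|\alpha|-|\nu|,\nu)},P_\alpha\rangle.$$
This is the classical character polynomial. It equals $\chi^{(|\alpha|-|\nu|,\nu)}(\alpha)$ when $|\alpha|-|\nu|\ge\nu_1$. By (2),
$$F_\alpha:=\sum_\nu X_\nu(\alpha)s_\nu=E(1)\prod_k(1+P_k)^{m_k}.\tag{3}$$
The Murnaghan–Nakayama rule now gives
$$X_\nu(\alpha\cup(k))=X_\nu(\alpha)+\sum_R(-1)^{\operatorname{leg}(R)}X_{\nu\setminus R}(\alpha),\tag{4}$$
where $R$ runs over the rim hooks of $\nu$ of length $k$. Since $X_\varnothing=1$, we obtain the long-first-row device in the following form.

* **(F1)** If $\nu$ has no hook of length $k$, then $X_\nu$ does not depend on $m_k$.
* **(F2)** If $\nu=(a+1,1^b)$ has size $k$, then $X_\nu$ equals $(-1)^bm_k$ plus a function of $m_1,\dots,m_{k-1}$.

Fix $t\ge5$ and $0\le r<t$. Call $\nu$ a *test* if its $t$-core $\gamma$ satisfies $r-|\gamma|\in\beta(\gamma)$. Call a partition $\alpha$, of any size, *admissible* if $X_\nu(\alpha)=0$ for every test $\nu$.

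**Lemma 1.** *If $|\alpha|\equiv r\pmod t$ and $\alpha$ satisfies condition 1 of Theorem B, then $\alpha$ is admissible. In particular, every partition of $r$ is admissible.*

*Proof.* Let $\nu$ be a test with core $\gamma$. Put $x=|\alpha|-|\nu|$, so that $x\equiv r-|\gamma|\pmod t$. Either $X_\nu(\alpha)=0$, or $X_\nu(\alpha)=\pm\chi^\lambda(\alpha)$ with $\lambda$ as in (1).

In the second case the core $\delta$ of $\lambda$ satisfies $\beta(\delta)+1=\beta(\gamma)\cup\{x'\}$, where $x'$ is the least integer congruent to $x$ outside $\beta(\gamma)$. Since $\nu$ is a test, $x'\ge r-|\gamma|+t$. So $|\delta|=|\gamma|+x'\ge t$, and $\chi^\lambda(\alpha)=0$. ∎

Sections 3–6 prove the following.

**Proposition 2.** *Suppose $(t,r)\ne(9,8)$ and $\alpha$ is admissible. Then $\sum_{k\le r}km_k=r$. If $r=0$, then also $m_1=0$.*

**Proof of Theorem B.** Assume condition 2, and apply the Murnaghan–Nakayama rule to the parts divisible by $t$. If $\chi^\lambda(\alpha)\ne0$, then $\lambda$ has the same core as a partition of $r$. This gives condition 1.

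Assume condition 1, so that $\alpha$ is admissible. Removing a rim hook of length divisible by $t$ from a test leaves a test. By (4) and induction on $|\nu|$, deleting a part divisible by $t$ therefore preserves admissibility. So we may assume that $\alpha$ has no such parts, and we must show $|\alpha|=r$.

By Proposition 2, the parts $\le r$ form a partition $\rho$ of $r$. Suppose there are other parts, and let $k$ be the smallest. Then $k>r$, $k\ge2$ and $t\nmid k$. For $0\le a<k$, the hook $\nu=(a+1,1^{k-a-1})$ has
$$\beta(\nu)=(\mathbb Z_{<0}\cup\{a\})\setminus\{a-k\}.$$
We choose $a$ so that $\nu$ is a test.

* If $k<t$, take any $a\ne r$. Then $\nu$ is a $t$-core and $r-k\in\beta(\nu)$.
* If $k>t$, take $0\le a<t$ with $a\equiv r-k\pmod t$. All integers $\le a$ congruent to $a$ lie in $\beta(\nu)$, and hence in $\beta(\gamma)$, where $\gamma$ is the core of $\nu$. One of these integers is $r-|\gamma|$.

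Both $\alpha$ and $\rho$ are admissible, so (F2) gives $0=X_\nu(\alpha)-X_\nu(\rho)=\pm m_k$. This is a contradiction. ∎

**Proof of Theorem A.** Let $w_t(\lambda)$ be the number of hook lengths of $\lambda$ divisible by $t$. The $t$-core of $\lambda$ has size $n-tw_t(\lambda)$. By the hook formula, the degree of $\chi^\lambda$ has $p$-adic valuation
$$\sum_{i\ge1}\big(\lfloor n/p^i\rfloor-w_{p^i}(\lambda)\big),$$
and every term is nonnegative. So $p$ divides the degree exactly when, for some $i\ge1$, the $p^i$-core has size at least $p^i$. Apply Theorem B to every $t=p^i$. ∎

**Proof of Corollary C.** Assume $n\ge2$. As $p$ is odd, the characters in question are the constituents of the restrictions of the $\chi^\lambda$ of degree divisible by $p$. If the constituents vanish at $g$, so does $\chi^\lambda$.

Conversely, if $\chi^\lambda$ splits, both constituents take the value $\chi^\lambda(g)/2$, except on one cycle type, where $\chi^\lambda(g)=\pm1$ [JK, §2.5]. So the constituents vanish wherever $\chi^\lambda$ does. Now apply Theorem A. ∎

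## 3. A linear functional in one variable

From now on $\alpha$ is admissible. Put
$$\Pi(w)=\prod_k(1+w^k)^{m_k}=\sum_j\pi_jw^j.$$
Thus $\pi_j$ counts the sets of cycles of total length $j$ in a permutation of type $\alpha$.

Let $v$ be an indeterminate, and put $u=v+v^{-1}$ and $u_k=v^k+v^{-k}$. For $k\ge1$, $u_k$ is a monic polynomial in $u$ of degree $k$. Expand each $g\in\mathbb Q(u)$ as a Laurent series at $v=0$, and define
$$\Phi(g)=[v^{r+1}]\;(1-v^2)\,\Pi(v^2)\,g.$$
With $(m)_i=m(m-1)\cdots(m-i+1)$, put
$$\Psi_{k,b}=\sum_{i=0}^b\binom bi(-k)^i(m_k)_i\,u_k^{\,b-2i}.$$
Finally put $D=2t-r-3$. Then $D\ge r-1$ and $D\equiv r+1\pmod 2$.

**Lemma 3.** *If $d=\sum kb_k\le D$, then $\Phi\big(\prod_k\Psi_{k,b_k}\big)=0$.*

*Proof.* The product involves only powers $v^j$ with $j\equiv d\pmod 2$. So we may assume that $x=(r+1-d)/2$ is an integer.

Let $\kappa\vdash d$. By (1), $s_{(x,\kappa)}$ is zero or $\pm s_\nu$, where
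$$|\nu|=\tfrac12(r+1+d)<t,\qquad r-|\nu|=x-1\in\beta(\nu).$$
Such a $\nu$ is a test. Hence $\langle s_{(x,\kappa)},F_\alpha\rangle=0$ for every $\kappa\vdash d$.

The $s_\kappa$ span the symmetric functions of degree $d$. By (2) and (3), the coefficient of $w^x\prod P_k^{b_k}$ in
$$(1-w)\,\Pi(w)\prod_k\exp\Big(-\frac{(1+w^{-k})P_k}{k}\Big)\Big(1+\frac{P_k}{1+w^k}\Big)^{m_k}$$
is therefore zero. Substitute $w=v^2$ and $P_k=-kv^kT_k$. The $k$-th factor becomes
$$e^{u_kT_k}(1-kT_k/u_k)^{m_k}=\sum_b\Psi_{k,b}\,T_k^b/b!.$$
Since $2x+d=r+1$, the lemma follows. ∎

We use the abbreviations
$$m=m_1,\quad q=m(m-1),\quad\mu=2m_2,\quad\tau=3m_3,\quad z=u^2,\quad y=u_2=z-2,$$
and write $A_a=\Psi_{1,a}$, $B_b=\Psi_{2,b}$, $C=\Psi_{3,1}$. Then $u_3=u(z-3)$, and
$$uA_1=z-m,\qquad B_1=y-\mu/y,\qquad C=u_3-\tau/u_3.$$
The following combinations are convenient:
$$\begin{aligned}
K_2&=A_2+2m=z+q/z,\\
K_3&=A_3+3(m-1)A_1=u_3-(m)_3/u^3,\\
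K_4&=A_4+4(m-2)K_2-6q=z^2-8z+(m)_4/z^2,\\
L&=B_2+2\mu=y^2+\mu(\mu-2)/y^2.
\end{aligned}$$

## 4. The functional kills polynomials

**Lemma 4.** *Let $\Theta$ be a linear functional on $\mathbb Q(u)$ with $\Theta(A_aB_b)=0$ whenever $a+2b\le6$. Then $\Theta$ kills $1$, $z$, $q/z$, $\mu/y$ and $\mu(\mu-2)/y^2$.*

*Proof.* The functional kills $1,K_2,K_4,B_1,L,K_2B_1,K_4B_1,K_2L$ and $A_6$. Put $\omega=\Theta(z)$ and $\eta=\Theta(z^2)$. From $K_2,B_1,K_4,L$ we get
$$\begin{aligned}
q\,\Theta(1/z)&=-\omega,&\mu\,\Theta(1/y)&=\omega,\\
(m)_4\,\Theta(1/z^2)&=8\omega-\eta,&\qquad\mu(\mu-2)\,\Theta(1/y^2)&=4\omega-\eta.
\end{aligned}\tag{5}$$
The identity
$$K_2B_1=z^2-2z+q-\mu-\frac{2q}z-\frac{2\mu}y-\frac{q\mu}2\Big(\frac1y-\frac1z\Big)$$
gives $2\eta=(4+q+\mu)\omega$. So it suffices to show that $\omega=0$.

Suppose not, and scale so that $\omega=1$. Then $m\ge2$, $\mu\ge2$ and $2\eta=4+q+\mu$. Put $q'=(m-2)(m-3)$. We have the partial fraction expansions
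$$\begin{aligned}
\frac{K_4}y&=z-6-\frac{12}y+qq'\Big(\frac1{4y}-\frac1{4z}-\frac1{2z^2}\Big),\\
\frac{K_2}{y^2}&=\frac1y+\frac2{y^2}+q\Big(\frac1{4z}-\frac1{4y}+\frac1{2y^2}\Big).
\end{aligned}$$
Using (5), we find
$$\begin{aligned}
\Theta(K_4y)&=\Theta(z^3)-8\eta-q',&\mu\,\Theta(K_4/y)&=-12+\tfrac12q'(\eta-2)+\tfrac12\mu(\eta-6),\\
\Theta(K_2y^2)&=\Theta(z^3)-4\eta+q,&\quad\mu(\mu-2)\,\Theta(K_2/y^2)&=(4-\eta)(\eta-1).
\end{aligned}$$
So the equations $\Theta(K_4B_1)=\Theta(K_2L)=0$ read
$$\Theta(z^3)=8\eta-12-3\mu+\tfrac12\eta(q'+\mu)=\eta^2-\eta+4-q.$$
Substituting $\frac12(q'+\mu)=\eta+1-2m$ and then $2\eta=4+q+\mu$ gives
$$(m-2)\mu+(m-1)(m^2-6m+4)=0.$$

This is impossible for $m=2$ and for $m\ge6$. Three values remain.

* If $m=5$, then $3\mu=4$, which is impossible.
* If $m=3$, then $\mu=10$ and $\eta=10$. But (5) gives $\eta=8$.
* If $m=4$, then $\mu=6$, $\eta=11$ and $\Theta(z^3)=102$. Here $A_6=z^3-24z^2+180z-480+360/z$, so $\Theta(A_6)=102-264+180-30\ne0$.

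Each case is a contradiction. ∎

For the other parity we write
$$\varphi(g)=\Phi(g/u),\qquad\xi=\varphi(1),\qquad\xi_1=\varphi(1/z),\qquad\xi_2=\varphi(1/y).$$

**Lemma 5.** *If $m\ge1$ and $D\ge9$, then $\Phi$ kills $u$, $1/u$ and $\mu u/y$.*

*Proof.* By Lemma 3, Lemma 4 applies to $\Theta(g)=\Phi(Cg)$. Put $\sigma=\tau-2$, which is nonzero because $3\mid\tau$. For every $h$,
$$\Theta((z-3)h)=\varphi\big((z(z-3)^2-\tau)h\big)=\varphi\big((y^3-3y-\sigma)h\big).\tag{6}$$
By Lemma 4, this vanishes for
$$h=1,\qquad q/z,\qquad\mu(z-m)/y,\qquad\mu(\mu-2)(z-m)/y^2.$$

Put $\theta_i=\varphi((z-m)y^i)$. Since $\Phi$ kills $A_1$, $A_1B_1$ and $A_1L$,
$$\theta_0=0,\qquad\theta_1=\mu\theta_{-1},\qquad\theta_2=-\mu(\mu-2)\theta_{-2}.$$
The last two choices of $h$ therefore give
$$\sigma\theta_1-\mu\theta_2=0,\qquad(\mu-2)(\mu-3)\theta_1+\sigma\theta_2=0.$$
The determinant $\sigma^2+\mu(\mu-2)(\mu-3)$ is positive, because $\mu$ is a nonnegative integer. So $\theta_1=\theta_2=0$ and $\mu\theta_{-1}=0$. Thus
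$$\varphi(z^i)=m^i\xi\quad(0\le i\le3),\qquad\mu\xi=(m-2)\mu\xi_2.\tag{7}$$
The equation $\Phi(K_3)=0$ now reads
$$m(m-3)\xi=(m)_3\,\xi_1.\tag{8}$$

We claim that $\xi=0$.

* For $m=1,2$ this follows from (8).
* For $m=3$ we have $uA_5=z^3-15z^2+60z-60$, so $0=\Phi(A_5)=12\xi$.
* For $m\ge4$, the first two choices of $h$ in (6) give $m(m-3)^2\xi=\tau\xi$ and $(m-3)^2\xi=\tau\xi_1$. If $\xi\ne0$, then $\xi_1=\xi/m$. Now (8) gives $m(m-3)=(m-1)(m-2)$, which is false.

Next, $\mu\xi_2=0$. For $m\ne2$ this follows from (7). For $m=2$ we have $uK_3=z^2-3z$. The identity
$$(z^2-3z)/y=z-1-2/y\tag{9}$$
and (7) then give $0=\Phi(K_3B_1)=2\mu\xi_2$.

Finally $\Phi(1/u)=\xi$, $\Phi(u)=m\xi$ and $\Phi(\mu u/y)=\mu(\xi+2\xi_2)$, and all three are zero. ∎

**Proposition 6.** *Suppose that $m=0$, or that $r\ge7$ and $(t,r)\ne(9,8)$. Then $\Phi(u^i)=0$ for $0\le i\le D$.*

*Proof.* If $m=0$, then $A_i=u^i$ and Lemma 3 applies.

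Let $m\ge1$. The hypothesis implies that $D$ is even and at least $6$, or odd and at least $9$. Powers $u^i$ with $i\not\equiv D\pmod2$ are killed by parity.

Let $\varepsilon\in\{0,1\}$ be the parity of $D$. For $a\equiv\varepsilon\pmod 2$, let $V_a$ be the span of $\mu u^\varepsilon/y$ and the $u^i$ with
$$i\equiv\varepsilon\pmod2,\qquad-\min(a,m)\le i\le a.$$
By Lemma 4 or Lemma 5, $\Phi$ kills $V_\varepsilon$.

The space $V_{a+2}$ is spanned by $V_a$, $u^{a+2}$ and $(m)_{a+2}u^{-a-2}$. The Laurent polynomial $A_a$ has leading term $u^a$, and its pole at $u=0$ has order at most $\min(a,m)$. Partial fractions and the definition of $A_{a+2}$ give
$$A_aB_1\equiv u^{a+2},\qquad A_{a+2}\equiv u^{a+2}+(-1)^a(m)_{a+2}u^{-a-2}\pmod{V_a}.$$
If $\Phi$ kills $V_a$ and $a+2\le D$, then by Lemma 3 it kills $V_{a+2}$. By induction it kills $V_D$. ∎

## 5. Subset sums

**Proposition 7.** *Let $r\ge1$, and suppose that $\Phi(u^i)=0$ for $0\le i\le r-1$. Then $\sum_{k\le r}km_k=r$.*

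*Proof.* **Step 1: symmetry.** For $1\le j\le r$, the function $v^{r+1-2j}+v^{-(r+1-2j)}$ is a polynomial in $u$ of degree at most $r-1$. Applying $\Phi$ gives
$$(\pi_j-\pi_{j-1})+(\pi_{r+1-j}-\pi_{r-j})=0.$$
So $\pi_j-\pi_{r-j}$ is constant for $0\le j\le r$. It changes sign under $j\mapsto r-j$, and hence
$$\pi_j=\pi_{r-j}\qquad(0\le j\le r).\tag{10}$$

In particular there is a unique set $J$ of cycles of total length $r$. We must show that every cycle of length at most $r$ lies in $J$. Suppose not. Let $c$ be a shortest cycle outside $J$, and let $k\le r$ be its length.

**Step 2: the cycles shorter than $c$.** For $j<k$, all sets of total length $j$ lie in $J$. By (10), their complements in $J$ account for all sets of total length $r-j$. Thus:

$(*)$ Every set of cycles with total length in $(r-k,r]$ is contained in $J$.

Let $S\subseteq J$ be the set of all cycles shorter than $k$, and let $e$ be its total length. Then $e<k$. Otherwise, adding cycles one at a time, we would find $T\subseteq S$ with total length in $[k,2k)$, and $(J\setminus T)\cup\{c\}$ would violate $(*)$.

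**Step 3: a factorisation.** Write $\Pi=\Pi_S\cdot(1+w^k)\cdot\Pi'$, where the three factors correspond to $S$, to $c$, and to all other cycles.

The polynomial $\Pi'$ has no term with exponent in $(r-2k,r-k]$, since adjoining $c$ to a corresponding set would violate $(*)$. Its only term with exponent in $(r-k,r]$ is $w^{r-e}$. Indeed, a corresponding set lies in $J$ and avoids $S$, and its complement in $J$ has total length less than $k$. So the set is $J\setminus S$.

Let $Q$ be the part of $\Pi'$ of degree at most $r-2k$, and put
$$R(w)=(1+w^k)Q(w)+w^{r-e}.$$
Then $R$ has degree $r-e$, and $\Pi\equiv\Pi_SR\pmod{w^{r+1}}$. As $\Pi_SR$ has degree $r$, it is palindromic by (10). Since $\Pi_S$ is palindromic, so is $R$.

If $\zeta^k=-1$, then $R(\zeta)=\zeta^{r-e}$, and also $R(\zeta)=\zeta^{r-e}R(\zeta^{-1})=1$. Taking $\zeta$ of order $2k$ shows that $r-e=2k\ell$ for an integer $\ell\ge1$.

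The Laurent polynomial $v^{-(r-e)}R(v^2)$ is invariant under $v\mapsto v^{-1}$. It equals $(-1)^\ell$ at every zero of $u_k$, and these zeros are simple. Hence
$$v^{-(r-e)}R(v^2)=u_kG(u)+(-1)^\ell$$
for some polynomial $G$.

**Step 4: a violated equation.** Put
$$g=\Psi_{k,1}A_{k-1-e}=(u_k-km_k/u_k)\,A_{k-1-e}.$$
For $k=1$ this is just $\Psi_{1,1}$. Since $2k-1-e\le r-1\le D$, Lemma 3 gives $\Phi(g)=0$.

On the other hand, $g$ has a pole of order at most $r-1$ at $v=0$. So $\Phi(g)$ depends only on $\Pi$ modulo $w^{r+1}$, and
$$\Phi(g)=[v^0]\;(v^{-1}-v)\,H\,\big(u_kG+(-1)^\ell\big)\big(u_k-km_k/u_k\big),$$
where $H=v^{-e}\Pi_S(v^2)A_{k-1-e}$.

The function $H$ is a monic polynomial in $u$ of degree $k-1$. For $k=1$ it equals $1$. For $k\ge2$, the factor $v^{-e}\Pi_S(v^2)=\prod_{j<k}u_j^{m_j}$ contains $u^m$, which clears the pole of $A_{k-1-e}$.

The product of $v^{-1}-v$ with any polynomial in $u$ has constant term zero. Also $H/u_k=v+O(v^2)$. Therefore
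$$\Phi(g)=(-1)^{\ell+1}km_k\ne0,$$
a contradiction. ∎

Propositions 6 and 7 prove Proposition 2 for $r\ge7$.

## 6. The residues $r\le6$

For $r/2<k\le r$, the hook $(r-k+1,1^{2k-r-1})$ is a test of size $k$. By (F2), Lemma 1 and induction on $k$, we obtain:

**(U)** If $\alpha$ and some $\rho\vdash r$ have the same multiplicities $m_k$ for $k\le r/2$, then they have the same multiplicities for all $k\le r$.

By (3),
$$\sum_jX_{(j)}w^j=(1-w)\Pi(w),\qquad\sum_jX_{(1^j)}(-w)^j=\frac{\prod_k(1-w^k)^{m_k}}{1-w}.$$
The hook formula and (4) give the standard expressions
$$\begin{aligned}
X_{(2)}&=\tfrac12m(m-3)+m_2,\\
X_{(3)}&=\tfrac16m(m-1)(m-5)+(m-1)m_2+m_3,\\
X_{(2,1)}&=\tfrac13m(m-2)(m-4)-m_3,\\
X_{(2,2)}&=\tfrac1{12}m(m-1)(m-4)(m-5)+m_2(m_2-2)-(m-1)m_3,\\
X_{(2,1,1)}&=\tfrac18m(m-2)(m-3)(m-5)-\tfrac12m(m-3)m_2-\tbinom{m_2}2+m_4.
\end{aligned}$$

Every test used below is a $t$-core $\nu$ with $r-|\nu|\in\beta(\nu)$.

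For $r\in\{0,3,5\}$ the partition $(2,1,1)$ is a test. This excludes $(m,m_2)=(2,1)$ for these $r$, because then $X_{(2,1,1)}=1+m_4>0$.

### The cases $r=0$ and $r=3$

The test $(2)$ leaves $(m,m_2)\in\{(0,0),(1,1),(3,0)\}$. For $r=3$, apply (U).

For $r=0$, the partitions $(3)$ and $(2,1)$ are also tests. The sum $X_{(3)}+X_{(2,1)}$ equals $1$ at $(m,m_2)=(1,1)$ and $-3$ at $(3,0)$. So $m=0$.

### The cases $r=1$ and $r=2$

For $r=1$, (U) applies directly. For $r=2$, the partitions $(1,1)$, $(2,1)$ and $(1^3)$ are tests, and
$$0=X_{(2,1)}+X_{(1^3)}-(m-1)X_{(1,1)}=-m(m-2).$$
So $m\in\{0,2\}$, and (U) applies.

### The case $r=4$

The partitions $(2,1)$, $(2,2)$ and $(1^4)$ are tests. The equation $X_{(2,2)}-(m-1)X_{(2,1)}=0$ reads
$$(m_2-1)^2=h^2-m+1,\qquad h=\tfrac12m(m-3).$$
For $m\ge5$ the right side lies strictly between $(h-1)^2$ and $h^2$. For $m\le4$, the solutions $(m,m_2)$ are the five pairs coming from partitions of $4$, to which (U) applies, together with $(4,2)$ and $(1,2)$.

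If $(m,m_2)=(4,2)$, the test $(2,1)$ gives $m_3=0$. Then $X_{(1^4)}=-5-m_4\ne0$.

If $(m,m_2)=(1,2)$, the tests $(2,1)$ and $(1^4)$ give $m_3=m_4=1$. Put $\rho=(4,3,2,2,1)$. We use (F1), (F2) and the Murnaghan–Nakayama rule.

For $t\ge6$, the partitions $(3,1,1)$ and $(1^5)$ are tests, and
$$\begin{aligned}
X_{(3,1,1)}&=\chi^{(7,3,1,1)}(\rho)+m_5=m_5,\\
X_{(1^5)}&=\chi^{(7,1^5)}(\rho)+m_5=m_5-2.
\end{aligned}$$
For $t=5$, the partitions $(4,1^3)$ and $(3,1^4)$ are tests with no hook of length $5$ or $6$, and
$$\begin{aligned}
X_{(4,1^3)}&=\chi^{(5,4,1^3)}(\rho)-m_7=-m_7,\\
X_{(3,1^4)}&=\chi^{(5,3,1^4)}(\rho)+m_7=m_7-2.
\end{aligned}$$
In each case the two values cannot both vanish.

### The case $r=5$

The tests $(3)$ and $(2,2)$ give
$$0=X_{(2,2)}+(m-1)X_{(3)}=\tfrac14m(m-1)(m-2)(m-5)+m_2(m_2+m^2-2m-1).$$
The right side is positive for $m\ge6$. Apart from the excluded pair $(2,1)$, the solutions are
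$$(m,m_2)=(0,0),\ (0,1),\ (1,0),\ (1,2),\ (2,0),\ (3,1),\ (5,0).$$
All come from partitions of $5$, so (U) applies.

### The case $r=6$

By Propositions 6 and 7 we may assume $m\ge1$. Here $D\ge5$. Put $\xi_3=\Phi(1/u_3)$. Since $1/u_k=v^k/(1+v^{2k})$, the definition of $\Phi$ gives
$$2\xi_1=(m-3)(m-6)+\mu,\qquad2\xi_2=m^2-5m+2+\mu,\qquad2\xi_3=m(m-3)+\mu,$$
$$\xi=\tfrac16(m-2)\big((m-1)(m-6)+3\mu\big)+m_3,$$
$$\Phi\big(1/(zu_3)\big)=m-3,\qquad\Phi\big(1/(yu_3)\big)=m-1.$$

From $\Phi(K_3-C)=0$ we get
$$\tau\xi_3=(m)_3\,\xi_1.\tag{11}$$
Next, $\Phi$ kills $C(K_2-B_1-2)=C(q/z+\mu/y)$. Using $\varphi(z)=m\xi$ and (9),
$$\Phi(C/z)=(m-3)(\xi-\tau),\qquad\Phi(C/y)=(m-1)(\xi-\tau)-2\xi_2.$$
Hence $(m-1)\xi_3(\xi-\tau)=\mu\xi_2$. Eliminating $m_3\xi_3$ by (11) gives
$$(m-1)(m-2)\big[\mu^2-(4m-2)\mu-m(m-1)(m-3)(m-6)\big]=2\mu(m^2-5m+2+\mu).$$
After division by $m$, this becomes $f(\mu)=0$, where
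$$f(\mu)=(m-3)\mu^2-4(m^2-3m+1)\mu-(m-1)^2(m-2)(m-3)(m-6).$$

For $m\ge8$, the quadratic $f$ has exactly one positive root, and $f(0)\ne0$. For the even integer $\mu_0=m^2-3m+4$,
$$\frac{f(\mu_0)}{m-3}=-12m+4-\frac{16}{m-3}<0,\qquad\frac{f(\mu_0+2)}{m-3}=4m(m-8)+24-\frac{24}{m-3}>0.$$
So that root is not an even integer. The remaining values of $m$ are as follows.

| $m$ | $f(\mu)$ | even roots $\mu\ge0$ |
|---|---|---|
| 1 | $-2\mu^2+4\mu$ | $0,\ 2$ |
| 2 | $-\mu^2+4\mu$ | $0,\ 4$ |
| 3 | $-4\mu$ | $0$ |
| 4 | $\mu^2-20\mu+36$ | $2,\ 18$ |
| 5 | $2(\mu^2-22\mu+48)$ | none |
| 6 | $3\mu^2-76\mu$ | $0$ |
| 7 | $4(\mu^2-29\mu-180)$ | none |

We determine $m_3$ for each pair $(m,\mu)$.

* For $(4,18)$, equation (11) reads $33m_3=192$, which is impossible.
* For $(1,0),(2,0),(2,4),(4,2),(6,0)$, equation (11) gives $m_3=0$. These match $(5,1)$, $(4,1,1)$, $(2,2,1,1)$, $(2,1^4)$, $(1^6)$ respectively.
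* For $(3,0)$ we have $\xi=m_3-1$. The equations $\Phi(A_1B_b)=0$ for $b\le2$ give $\varphi(z^i)=3^i\xi$ for $i\le3$. So $0=\Phi(A_5)=12\xi$. Thus $m_3=1$, matching $(3,1^3)$.
* For $(1,2)$ we have $\xi=m_3-1$ and $\xi_2=0$. The functions $uA_1,uA_3,uA_5$ are $z-1$, $z^2-3z$, $z^3-5z^2$. So $\varphi$ takes the values $\xi,3\xi,15\xi$ on $z,z^2,z^3$. By (9), $0=\Phi(A_3B_1)=6\xi+4\xi_2$. Thus $m_3=1$, matching $(3,2,1)$.

In every surviving case (U) applies. This completes the proof of Proposition 2, and with it the proofs of Theorems A and B and Corollary C. ∎
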